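# Enumeration of alternating sign matrices invariant under a quarter-turn outside a central block

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count alternating sign matrices (ASMs) that are invariant under a quarter-turn outside a central block of arbitrary size $k$. When the column sums along a side of the block are monotone, the number of choices outside the block is an ASM number times a number of boxed plane partitions. For $k=0,1,2$ this gives the formulas of Kuperberg, of Razumov and Stroganov, and of Aval and Duchon. For $k=3$ it proves two conjectures of Stroganov. We also compute the partition functions for every value of the global parameter.

**Résumé.** Nous comptons les matrices à signes alternants invariantes par quart de tour en dehors d'un bloc central de taille quelconque. Pour des conditions au bord monotones, nous obtenons une formule produit qui contient les formules connues et démontre deux conjectures de Stroganov.

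## 1 Introduction

An *alternating sign matrix* is a square matrix in which all partial sums along a row or a column are $0$ or $1$, and all complete sums are $1$. There are $A(N)=\prod_{i=0}^{N-1}(3i+1)!/(N+i)!$ of size $N$, as predicted by Mills, Robbins and Rumsey [9] and established by Zeilberger [18] and by Kuperberg [6]. Kuperberg's square ice method later settled the product formulas that Robbins [14] had listed for symmetry classes. Let $A_{\rm HT}(L)$ and $A_{\rm QT}(L)$ count the ASMs of size $L$ that are invariant under a half-turn and under a quarter-turn (QTASMs), respectively.

**Theorem 1** (Kuperberg [7] for $j=0$; Razumov, Stroganov [13] for $j=\pm1$). *For $j\in\{-1,0,1\}$,*
$$A_{\rm QT}(4N+j)=A_{\rm HT}(2N+j)\,A(N)^2 .$$

In size $4N+2$ exact invariance is impossible. Duchon [4] therefore exempted the four central entries from the symmetry, and required them to be $(1,0,0,1)$ or $(0,-1,-1,0)$. The resulting matrices are called qQTASMs.

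**Theorem 2** (Aval, Duchon [1]). *There are $A_{\rm HT}(2N+1)A(N)A(N+1)$ qQTASMs of size $4N+2$.*

Fischer and Saikia [5] refined these theorems by the position of the $1$ in the first row. In all these results the exceptional central block has size at most $2$. The purpose of this paper is to allow a block of any size $k$.

Remove the central $k\times k$ block from a square of size $2n+k$. For $\varepsilon\in\{0,1\}^k$, let $E_\varepsilon(n)$ be the number of quarter-turn invariant alternating fillings of the remaining cells whose column sums below the block are $\varepsilon_1,\dots,\varepsilon_k$ (see Definition 6). With $F(\alpha)=\prod_{i=0}^{\alpha-1}i!$, let
$$PP(\alpha,\beta,\gamma)=\frac{F(\alpha)F(\beta)F(\gamma)F(\alpha+\beta+\gamma)}{F(\alpha+\beta)F(\alpha+\gamma)F(\beta+\gamma)}$$
be MacMahon's number of plane partitions in an $\alpha\times\beta\times\gamma$ box. Our main result concerns the words $1^q0^p$, made of $q$ ones followed by $p$ zeros.

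**Theorem 3.** *For all $m,p,q\ge0$,*
$$E_{1^q0^p}(2m+q)=A(m+q)\;PP(m,\;m+q,\;m+p+q).\tag{1}$$

Theorems 1 and 2 follow from the cases $p+q\le2$. The case $p+q=3$ gives Conjectures 1a and 1b of Stroganov [17], of which we know no earlier proof. His companion conjecture, on matrices symmetric in both diagonals, was proved in [2].

**Corollary 4.** *Let $A^{(e)}_{\rm QT}(L)$ count the QTASMs of odd size $L$ in which the four neighbours of the centre equal $e$. For $m\ge1$,*
$$\frac{A^{(0)}_{\rm QT}(4m+1)}{A^{(-1)}_{\rm QT}(4m+1)}=\frac{A^{(1)}_{\rm QT}(4m+3)}{A^{(0)}_{\rm QT}(4m+3)}=\frac{m+1}{m}.$$

For the other words, formula (1) holds up to a rational factor.

**Theorem 5.** *For each word $\varepsilon$ with $q$ ones and $p$ zeros, the quotient $E_\varepsilon(2m+q)/E_{1^q0^p}(2m+q)$ is a rational function of $m$ for large $m$. Consequently, on each class of admissible sizes $L$ modulo $4$, the proportion of QTASMs with a prescribed central block is a rational function of $L$ for large $L$.*

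Aval and Duchon deduce Theorem 2 from identities between partition functions at the value $a=e^{i\pi/3}$ of the global parameter. We remove this restriction too. Theorem 8 treats every $k$ and every $a$, and Theorem 9 expresses their two partition functions through Pfaffians for every $a$.

The proofs use the interpolation method of [7], with recurrences that extend those of [13] and [1]. A product of an ASM number and a MacMahon number also occurs, for a different domain, in work of Cantini and Sportiello [3].

Section 2 defines the objects and derives Theorems 1 and 2 and Corollary 4 from (1). Section 3 introduces the ice model and states the formulas for its partition function. Section 4 contains the proofs.

## 2 ASMs invariant under a quarter-turn outside a central block

Rows are numbered from the bottom and columns from the left.

**Definition 6.** A *frame of width $n$* is an integer filling of the square of size $2n+k$ deprived of its central $k\times k$ block, such that:

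- it is invariant under a quarter-turn;
- along any row or column, the partial sums starting from the outer border and not crossing the block are $0$ or $1$;
- the rows and columns that miss the block have sum $1$.

Its *type* $\varepsilon\in\{0,1\}^k$ lists, from left to right, the sums of the $k$ half-columns below the block. We write $E_\varepsilon(n)$ for the number of frames of width $n$ and type $\varepsilon$.

Here are two frames of width $2$, of types $000$ and $110$:
$$\begin{pmatrix}0&0&0&0&1&0&0\\0&1&0&0&-1&1&0\\1&-1&\cdot&\cdot&\cdot&0&0\\0&0&\cdot&\cdot&\cdot&0&0\\0&0&\cdot&\cdot&\cdot&-1&1\\0&1&-1&0&0&1&0\\0&0&1&0&0&0&0\end{pmatrix}\qquad\begin{pmatrix}0&0&0&0&1&0&0\\0&0&0&1&0&0&0\\1&0&\cdot&\cdot&\cdot&0&0\\0&1&\cdot&\cdot&\cdot&1&0\\0&0&\cdot&\cdot&\cdot&0&1\\0&0&0&1&0&0&0\\0&0&1&0&0&0&0\end{pmatrix}$$

A reflection of the square shows that $E_\varepsilon(n)$ is unchanged when $\varepsilon$ is reversed. The blocks that complete a frame to an ASM depend only on its type. For type $0^k$ they are the ASMs of size $k$. So by (1), exactly $A(k)A(m)PP(m,m,m+k)$ ASMs of size $4m+k$ have an ASM as central $k\times k$ block and are quarter-turn invariant outside it.

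A frame is determined by the rectangle formed by its first $n$ rows and first $n+k$ columns. For $i\le n$, row $i$ of the frame is row $i$ of the rectangle followed by column $i$ of the rectangle read downwards. The sums of these two lines of the rectangle therefore add up to $1$. We call this the *gluing condition*.

**Lemma 7.** *If $\varepsilon$ has $q$ ones and $E_\varepsilon(n)\ne0$, then $n=2m+q$ for an integer $m\ge0$, and the entries of the rectangle sum to $m+q$.*

*Proof.* Let $m$ be the total of the first $n$ columns of the rectangle. Summing by columns gives $m+q$. Summing by rows gives $n-m$, by the gluing condition. ∎

We now draw the consequences of (1). The product formulas for $A$ and $PP$ give
$$\frac{PP(\alpha-1,\beta,\gamma+1)}{PP(\alpha,\beta,\gamma)}=\frac{\gamma!\,(\alpha+\beta-1)!}{(\alpha-1)!\,(\beta+\gamma)!},\tag{2}$$
$$\frac{A(b+1)PP(m-1,b+1,c-1)}{A(b)PP(m,b,c)}=\frac{b!^2\,(3b+1)!\,(m+c-1)!\,(m+c-2)!}{(m-1)!\,(c-1)!\,(m+b+c-1)!\,(2b)!\,(2b+1)!}.\tag{3}$$

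For $k\le1$ a frame has a unique completion, so
$$\begin{aligned}A_{\rm QT}(4m)&=A(m)PP(m,m,m),\\ A_{\rm QT}(4m+1)&=A(m)PP(m,m,m+1),\\ A_{\rm QT}(4m+3)&=A(m+1)PP(m,m+1,m+1).\end{aligned}\tag{4}$$
For $k=2$ and $n=2m$, the types $00$ and $11$ correspond to the two central patterns of a qQTASM. By (3) they occur in the ratio $(m+1):m$. By (2) their total is then $A(m)PP(m,m+1,m+1)$.

The known product formulas for $A_{\rm HT}$ [7, 12] show that the three MacMahon numbers in (4) equal $A(m)A_{\rm HT}(2m)$, $A(m)A_{\rm HT}(2m+1)$ and $A(m+1)A_{\rm HT}(2m+1)$. This recovers Theorems 1 and 2.

*Proof of Corollary 4.* Take $k=3$. Let $e'$ be the common corner entry of the central block of a QTASM, and $e$ the entry next to the centre. Column $n+1$ gives $\varepsilon_1+\varepsilon_3+2e'+e=1$, so $e=0$ exactly when $\varepsilon_1\ne\varepsilon_3$. A frame of such a type has exactly one invariant completion, with centre $1-2\varepsilon_2$ and zeros elsewhere. Lemma 7 determines $\varepsilon_2$, and (1) gives
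$$\begin{aligned}A^{(0)}_{\rm QT}(4m+1)&=2E_{100}(2m-1)=2A(m)PP(m-1,m,m+2),\\ A^{(0)}_{\rm QT}(4m+3)&=2E_{110}(2m)=2A(m+1)PP(m-1,m+1,m+2).\end{aligned}$$
By (2) and (4), these are the fractions $\frac{m+1}{2m+1}$ and $\frac{m}{2m+1}$ of all QTASMs of the respective sizes. The centre is $1$ in size $4m+1$ and $-1$ in size $4m+3$, and a nonzero $e$ has the opposite sign. ∎

## 3 Square ice models and partition functions

### 3.1 Notations

Let $a$ be a nonzero global parameter, and put
$$\sigma(x)=x-x^{-1},\qquad\tau(x)=x+x^{-1},\qquad B_w(y)=\sigma(a^2w/y)\,\sigma(ay/w).$$
Capital letters denote lists of variables. When $\sigma$ or $B_w$ is applied to lists, a product is understood. For example, $\sigma(aI/J)=\prod_{x\in I,\,y\in J}\sigma(ax/y)$.

We use the weights of [7, 1], and encode the arrows by labels. An edge has label $0$ if it points right or down, and label $1$ otherwise. At a vertex with left, bottom, right and top labels $h,v,h',v'$, the ice rule reads $h'-h=v'-v$. This common difference is the *entry* of the vertex. If the row has parameter $x$ and the column has parameter $y$, the weights are as follows.

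| entry $\pm1$ | entry $0$ and $h=v$ | entry $0$ and $h\ne v$ |
|:-:|:-:|:-:|
| $\sigma(a^2)$ | $\sigma(ax/y)$ | $\sigma(ay/x)$ |

The weight of a state is the product of its vertex weights, and a partition function is the total weight of all states.

### 3.2 Partition functions for frames

Let $D(J;K)$ be the partition function of the square grid with row parameters $J$ and column parameters $K$, with labels $0$ on the left and bottom sides and $1$ on the other two. Its states are the ASMs, and it is given by the Izergin–Korepin determinant (see [7]).

For $X=(x_1,\dots,x_n)$ and $W=(w_1,\dots,w_k)$, let $Z_\varepsilon(X;W)$ be the partition function of the following grid, summed over all $e_1,\dots,e_n\in\{0,1\}$.

```
          1-e_1 ... 1-e_n    ε_1 ... ε_k
            |         |       |       |
  x_n   0 --+---------+-------+-------+-- e_n
   :        |         |       |       |
  x_1   0 --+---------+-------+-------+-- e_1
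            |         |       |       |
            0         0       0       0
           x_1  ...  x_n     w_1 ... w_k
```

The labels are the partial sums of the entries, so the states are exactly the rectangles of the frames of type $\varepsilon$.

Let $E_\varepsilon(n;t)$ count these frames with weight $t$ for each orbit of entries $-1$. Since $\sigma(a^2)=\sigma(a)\tau(a)$, Lemma 7 gives, when all variables equal $1$,
$$Z_\varepsilon(\mathbf 1;\mathbf 1)=\sigma(a)^{n(n+k)}\,\tau(a)^{m+q}\,E_\varepsilon\big(n;\tau(a)^2\big).\tag{5}$$
For $a=\omega_6=e^{i\pi/3}$ we have $\tau(a)=1$, which gives the plain count.

For $\varepsilon=1^q0^p$ we split $W=(U,V)$ with $|U|=q$ and $|V|=p$, and write $Z_{q,p}(X;U;V)$.

**Theorem 8.** *Let $n=2m+q$. For every $a$,*
$$Z_{q,p}(X;U;V)=\sum_{\substack{I\sqcup J=X\\|I|=m}}\frac{\sigma(a^2J/I)}{\sigma(I/J)}\;\sigma\Big(\frac{aI}{I\cup U\cup V}\Big)\,\sigma\Big(\frac{a(X\cup V)}{J}\Big)\,D(J;I\cup U).\tag{6}$$
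*For $a=\omega_6$, where $D$ is symmetric in all its variables, this factors as*
$$Z_{q,p}(X;U;V)=D(X\cup U)\;P(X;\,X\cup U\cup V;\,X\cup V),\tag{7}$$
*with*
$$P(X;S;T)=\sum_{\substack{I\sqcup J=X\\|I|=m}}\frac{\sigma(aI/S)\,\sigma(aT/J)}{\sigma(I/J)}.$$

The two factors of (7) will give the two factors of (1). The shape of (6) is suggested by the factorizing basis of Maillet and Sanchez de Santos [8], which the proof does not use. Sums similar to $P$ appear in Zinn-Justin's work on three families of nested arches [19].

For $k=2$ there are also formulas with only two terms. For a list $Y$ of even length, Kuperberg's Pfaffians $G(Y)$ and $H(Y)$ are the cases $\ell=1$ and $\ell=2$ of
$$\prod_{i<j}\frac{\sigma(ay_j/y_i)\sigma(ay_i/y_j)}{\sigma(y_j/y_i)}\cdot\operatorname{Pf}_{i,j}\left(\frac{\sigma(y_j^\ell/y_i^\ell)}{\sigma(ay_j/y_i)\sigma(ay_i/y_j)}\right).$$
Put $\kappa_n=\sigma(a)^{2n}\tau(a)^{\lceil n/2\rceil}$. For $k=0$ and $n$ even, Kuperberg [7] proved that $Z_\emptyset(X)=\kappa_nG(X)H(X)$.

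**Theorem 9.** *Let $k=2$ and $r=w_2/w_1$. For every $a$ and even $n$,*
$$\begin{aligned}Z_{00}&=\kappa_n\,\frac{\tau(r)\,G(X)H(X,W)-\tau(a)^2\,G(X,W)H(X)}{\tau(r)^2-\tau(a)^2},\\[2pt] Z_{11}&=\kappa_n\,\frac{\tau(a)\big[\tau(r)\,G(X,W)H(X)-G(X)H(X,W)\big]}{\tau(r)^2-\tau(a)^2}.\end{aligned}$$
*For every $a$ and odd $n$,*
$$Z_{10}=\kappa_n\,\frac{\tau(ar)\,G(X,w_1)H(X,w_2)-\tau(a)\,G(X,w_2)H(X,w_1)}{\sigma(r)},$$
*and $Z_{01}$ is given by the same expression with $G$ and $H$ exchanged.*

Razumov and Stroganov [12] found an analogous two-term formula for half-turn symmetric matrices of odd size.

By Lemma 12 below, the two partition functions of Aval and Duchon are $Z_{00}+Z_{11}$ and $Z_{10}+Z_{01}$, taken at $W=(y,x)$. In their notation we therefore have, for every $a$,
$$\begin{aligned}Z_{\rm QT}(4N+2;X,x,y)&=\kappa_{2N}\,\frac{G(X)H(X,x,y)+\tau(a)G(X,x,y)H(X)}{\tau(x/y)+\tau(a)},\\[2pt] Z_{\rm QT}(4N;X,x,y)&=\kappa_{2N-1}\,\frac{ax-a^{-1}y}{x+y}\,\big[G(X,x)H(X,y)+G(X,y)H(X,x)\big].\end{aligned}$$

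Theorem 9 also gives the weighted enumeration of qQTASMs. Let $t=\tau(a)^2$. Let $g_N$ and $h_N$ be the values of $G$ and $H$ at $2N$ ones, divided by $\sigma(a)^{2N(N-1)}$, so that $E_\emptyset(2N;t)=g_Nh_N$.

**Corollary 10.** *We have*
$$E_{00}(2N;t)=\frac{2g_Nh_{N+1}-t\,g_{N+1}h_N}{4-t},\qquad E_{11}(2N;t)=\frac{2g_{N+1}h_N-g_Nh_{N+1}}{4-t}.$$
*In particular, $E_{00}(2N;2)+E_{11}(2N;2)=4^NE_\emptyset(2N;2)$.*

*Proof.* The two formulas follow from Theorem 9 and (5). At $t=2$ their sum is $g_Nh_{N+1}/2$. For $a=e^{i\pi/4}$ the Pfaffian in $H$ has entries $(y_i^4-y_j^4)/(y_i^4+y_j^4)$. By Schur's identity it equals the product of these entries over $i<j$. Hence $H=\prod_{i<j}\tau(y_j/y_i)$ and $h_N=2^{N^2}$. ∎

## 4 Proofs

We show that the functions $Z_{q,p}$ are determined by their degree in $x_1$, their symmetries and three recurrences. We then check these properties for the proposed formulas. Until Section 4.5 the parameter $a$ is generic, and the identities obtained extend to all $a$ by continuity.

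### 4.1 Laurent polynomials

A function has *class $d$* in $x$ if it is a linear combination of $x^d,x^{d-2},\dots,x^{-d}$. It is then determined by its values at $d+1$ nonzero points with distinct squares.

**Lemma 11.** *For $n\ge1$, $Z_\varepsilon(X;W)$ has class $2n+k-3$ in $x_1$.*

*Proof.* The entries of row $1$ and column $1$ are nonnegative, and the sums of these two lines add up to $1$. So the corner entry is $0$, with weight $\sigma(a)$, and exactly one of the other $2n+k-2$ entries is nonzero. That entry has weight $\sigma(a^2)$. Each remaining weight has class $1$ in $x_1$. ∎

### 4.2 Symmetries

**Lemma 12** (turning columns). *For $0\le j\le k$, remove the last $j$ columns of the grid. Place them above it as rows with parameters $w_k,w_{k-1},\dots$, from bottom to top, crossing only the first $n$ columns. Give the row $w_l$ left label $0$ and right label $\varepsilon_l$, and impose the gluing condition at the new ends. The partition function is unchanged.*

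*Proof.* The new grid is another fundamental domain for the quarter-turn, so its states describe the same frames. A zero entry in row $x_i$ and column $w_l$, with labels $h,v$, becomes a zero entry in row $w_l$ and column $x_i$, with left label $v$ and bottom label $1-h$. The table gives it the same weight. Nonzero entries keep the weight $\sigma(a^2)$. ∎

**Lemma 13.**

*(i) $Z_\varepsilon$ is symmetric in $X$.*

*(ii) If $\varepsilon_l=\varepsilon_{l+1}$, then $Z_\varepsilon$ is symmetric in $w_l$ and $w_{l+1}$. For two different adjacent letters, displaying only the two positions concerned,*
$$\sigma(y/x)\,Z_{01}(x,y)=\sigma(a^2)\,Z_{10}(x,y)-\sigma(a^2y/x)\,Z_{10}(y,x).\tag{8}$$

*(iii) $Z_\varepsilon(X;W)$ is unchanged if $\varepsilon$ and $W$ are reversed and all variables in $X$ and $W$ are inverted.*

*Proof.* Part (i) is Kuperberg's Yang–Baxter argument [7]; see also [1, Lemma 11]. Attach a crossing to the left ends of rows $i$ and $i+1$, and slide it to their right ends. It passes through the gluing, because reversing all its arrows preserves its weight. It then slides down columns $i$ and $i+1$, and is detached with the weight it had at the start. The $k$ extra columns only add $k$ Yang–Baxter moves.

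Part (ii) is [1, Lemmas 9 and 10], applied to two adjacent columns.

For (iii), turn all $k$ columns and transpose the grid. Transposition exchanges row and column parameters, and inverting all of them restores the weights. ∎

### 4.3 Specializations, recurrences

We need the following consequence of the Yang–Baxter equation. It is [1, Lemma 14], rotated by a quarter-turn.

**Lemma 14** (Aval, Duchon). *Add to a rectangular grid a line that runs up its left side with parameter $aw$, bends, and runs along its top with parameter $w$. The partition function is unchanged if this line runs instead along the bottom with parameter $w$, and then up the right side with parameter $aw$. Here the arrow is continuous at the bend, and every external arrow keeps its inward or outward direction.*

**Lemma 15.** *Let $\delta\in\{0,1\}$, and let $\varepsilon'$ and $W'$ have length $k-1$. Then*
$$Z_{\varepsilon'\delta}(aw,X';\,W',w)=\sigma(a)\sigma(a^2)\,B_w(X')\,\sigma(a^2w/W')\;Z_{(1-\delta)\varepsilon'}(X';\,aw,W'),\tag{9}$$
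$$Z_{\delta\varepsilon'}(w,X';\,aw,W')=\sigma(a)\sigma(a^2)\,B_w(X')\,\sigma(aW'/w)\;Z_{\varepsilon'(1-\delta)}(X';\,W',w),\tag{10}$$
$$Z_\varepsilon(aw,w,X';\,W)=\sigma(a)^2\sigma(a^2)^2\,B_w(X')^2\,B_w(W)\;Z_\varepsilon(X';W).\tag{11}$$

*Proof.* For (9), turn the last column. The top left vertex lies in row $w$ and column $aw$, and has left label $0$. If its top label were $0$, its weight would be $\sigma(1)=0$. So its top label is $1$. Its bottom and right labels are then $(1,0)$ or $(0,1)$, with weight $\sigma(a^2)$ in both cases. This vertex thus acts as a bend joining column $1$ to the top row.

By the gluing condition, row $1$ is zero. It has weight $\sigma(a)\sigma(a^2w/X')\sigma(a^2w/W')$. Delete it, and use Lemma 14 to move the bent line across the square grid with parameters $X'$.

The lower end of this line points outwards, so the new bottom row has left label $1$. Its bottom labels are $0$, so all its entries are zero and its weight is $\sigma(aX'/w)$. The line continues as a column with parameter $aw$, bottom label $0$ and top label $1-\delta$, placed just before the columns $W'$. Multiplying the weights gives (9).

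Equation (10) follows from (9) and Lemma 13(iii).

For (11), recall that the corner entry is $0$. A zero entry just above it would have weight $\sigma(1)=0$, so that entry is $1$. Hence row $1$ and the rest of column $1$ are zero. The rest of row $2$ has left label $1$ and bottom labels $0$, so it is zero too. By the gluing condition column $2$ has sum $0$. Its entries above row $2$ have left label $0$, so they are nonnegative and must vanish.

The $2\times2$ corner has weight $\sigma(a)^2\sigma(a^2)^2$. Every other row or column, of parameter $y$, meets the frozen lines with weight $B_w(y)$. What remains is the grid of $Z_\varepsilon(X';W)$. ∎

**Lemma 16.** *Fix $k$. The functions $Z_{q,p}(X;U;V)$, for $p+q=k$ and $n\equiv q\pmod 2$, are determined by:*

- *the value $1$ for $n=q=0$, and the value $0$ for $n<q$;*
- *separate symmetry in $X$, $U$ and $V$;*
- *class $2n+k-3$ in $x_1$;*
- *the recurrences (9) with $\delta=0$, (10) with $\delta=1$, and (11).*

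*Proof.* These recurrences involve only words of the form $1^q0^p$ and length $k$, and they lower $n$. With the symmetries, they give the values at $x_1=av$ for $v\in V$, at $x_1=u/a$ for $u\in U$, and at $x_1=a^{\pm1}x_i$ for $i\ge2$. These are $2n+k-2$ points with distinct squares. The claim follows by induction on $n$. ∎

### 4.4 Generic value of the parameter $a$

*Proof of (6).* Put $b=m+q=|J|$. We use the standard properties of $D$ in size $b$; see [7] or [1, Lemmas 11 and 13]. It is symmetric in its rows and in its columns, it has class $b-1$ in each variable, and
$$D(w,J';\,aw,K')=\sigma(a^2)\,\sigma(a^2w/J')\,\sigma(aK'/w)\,D(J';K').\tag{12}$$

We check the conditions of Lemma 16 for the right side of (6), read as $0$ when $m<0$. The initial values and the symmetries are clear.

*The class.* The quotient $\sigma(a^2J/I)/\sigma(I/J)$ is even in $x_1$ and bounded at $0$ and $\infty$. The product of the other three factors has class
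$$(2m-2+k)+b+(b-1)\quad\text{if }x_1\in I,\qquad (m+2b-2+p)+(b-1)\quad\text{if }x_1\in J.$$
Both numbers equal $d=2n+k-3$. After multiplication by $\prod_i x_i^d$, the sum is a symmetric rational function of the $x_i^2$, with at most simple poles at $x_i^2=x_j^2$. A symmetric function cannot have such a pole. Hence the sum has class $d$.

*Recurrence (9).* Here $aw\in X$ and $w\in V$. The terms with $aw\in J$ vanish, because of the factor $\sigma(aV/J)$. For $aw\in I$, divide the term by the smaller term indexed by $(I\setminus aw,\,J;\,U\cup aw,\,V\setminus w)$. The factor $D$ is the same in both. The quotient is $\sigma(a)\sigma(a^2)$ times one factor for each other variable $y$:
$$\begin{array}{ll}\sigma(a^2w/y)\,\sigma(ay/w)=B_w(y)&(y\in I),\\[3pt] \dfrac{\sigma(ay/w)}{\sigma(aw/y)}\cdot\sigma(a^2w/y)\,\sigma(aw/y)=B_w(y)&(y\in J),\\[8pt] \sigma(a^2w/y)&(y\in U\cup V).\end{array}$$

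*Recurrence (10).* Here $w\in X$ and $aw\in U$. The terms with $w\in I$ vanish, because of $\sigma(aI/U)$. For $w\in J$, apply (12) and divide by the term indexed by $(I,\,J\setminus w;\,U\setminus aw,\,V\cup w)$. The quotient is $\sigma(a)\sigma(a^2)$ times the factors
$$\begin{array}{ll}\dfrac{\sigma(a^2w/y)}{\sigma(y/w)}\cdot\dfrac{\sigma(y/w)}{\sigma(ay/w)}\cdot\sigma(ay/w)^2=B_w(y)&(y\in I),\\[8pt] \sigma(ay/w)\,\sigma(a^2w/y)=B_w(y)&(y\in J),\\[3pt] \sigma(ay/w)&(y\in U\cup V).\end{array}$$

*Recurrence (11).* Here $aw$ and $w$ both lie in $X$. The factor $\sigma(aX/J)$ forces $aw\in I$, and then $\sigma(aI/I)$ forces $w\in J$. Apply (12) and divide by the term indexed by $(I\setminus aw,\,J\setminus w;\,U,\,V)$. The quotient is $\sigma(a)^2\sigma(a^2)^2$ times the factors
$$\begin{array}{ll}\dfrac{\sigma(a^2w/y)}{\sigma(y/w)}\cdot\sigma(a^2w/y)\sigma(y/w)\cdot\sigma(ay/w)^2=B_w(y)^2&(y\in I),\\[8pt] \dfrac{\sigma(ay/w)}{\sigma(aw/y)}\cdot\sigma(ay/w)\sigma(aw/y)\cdot\sigma(a^2w/y)^2=B_w(y)^2&(y\in J),\\[8pt] \sigma(a^2w/y)\,\sigma(ay/w)=B_w(y)&(y\in U\cup V).\end{array}$$

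In each case the surviving terms correspond bijectively to the terms of the smaller sum, and the quotient is the required factor. Lemma 16 now gives (6). ∎

*Proof of Theorem 9.* We use the following facts from [7], in the form given in [13, Section 4]. In $2l$ variables, $G$ and $H$ are symmetric, of classes $2l-2$ and $2l-1$ in each variable, and
$$G(Y,w,aw)=B_w(Y)\,G(Y),\qquad H(Y,w,aw)=\tau(a)\,B_w(Y)\,H(Y).\tag{13}$$

We apply Lemma 16 to the proposed expressions for $Z_{00}$, $Z_{10}$ and $Z_{11}$. They have the required symmetries, and class $2n-1$ in $x_1$. The initial values follow from $G(W)=1$ and $H(W)=\tau(r)$. Recurrence (11) follows from (13) and $\kappa_n=\sigma(a)^4\tau(a)\kappa_{n-2}$.

For (9) and (10), write $x=x_1$, and let $y$ be the unspecialized variable of $W$. Both recurrences replace $r$ by $r'=1/(ar)$, and both have the prefactor $\sigma(a)^2\tau(a)B_w(X')\sigma(a^2r)$. Let $N_\varepsilon$ denote the numerators of the fractions in the theorem. Using $\tau(r)=\tau(ar')$ and $\tau(ar)=\tau(r')$, equation (13) gives
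$$\begin{array}{lll}\text{for (9):}&N_{00}=\tau(a)B_w(y)B_w(X')\,N_{10}(X';x,y),&N_{10}=B_w(X')\,N_{11}(X';x,y),\\[3pt] \text{for (10):}&N_{11}=\tau(a)B_w(y)B_w(X')\,N_{10}(X';y,x),&N_{10}=B_w(X')\,N_{00}(X';y,x).\end{array}$$
In both cases $B_w(y)=\sigma(a^2r)\sigma(a/r)$, so the denominators satisfy
$$\frac{B_w(y)}{\tau(r)^2-\tau(a)^2}=\frac{\sigma(a^2r)}{\sigma(r')},\qquad\frac1{\sigma(r)}=\frac{\sigma(a^2r)}{\tau(r')^2-\tau(a)^2}.$$
Finally, $\kappa_n/\kappa_{n-1}$ is $\sigma(a)^2$ for even $n$ and $\sigma(a)^2\tau(a)$ for odd $n$. Together these identities give (9) and (10).

The formula for $Z_{01}$ follows from Lemma 13(iii), because $G$ and $H$ are unchanged when all their variables are inverted. ∎

### 4.5 Special value of the parameter $a$; conclusion

From now on $a=\omega_6$. Stroganov [16] and Okada [10] proved that $D$, in size $b$, is then symmetric in all its variables $y_1,\dots,y_{2b}$. More precisely, it is a nonzero constant times
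$$(y_1\cdots y_{2b})^{1-b}\;s_{(b-1,b-1,\dots,1,1,0,0)}(y_1^2,\dots,y_{2b}^2),\tag{14}$$
where $s_\lambda$ is a Schur function.

*Proof of (7).* The factor $D(J;I\cup U)=D(X\cup U)$ is common to all terms of (6). Since $a^3=-1$, we have $\sigma(a^2x)=\sigma(a/x)$. So $\sigma(a^2J/I)=\sigma(aI/J)$, which combines with the next factor to give $\sigma\big(aI/(X\cup U\cup V)\big)$. ∎

It remains to evaluate $P$. Put $b=m+q$ and $c=m+k$, so that $n=m+b$ and $n+k=b+c$. For a sequence $\lambda$ of $n$ nonnegative integers, $s_\lambda(\xi_1,\dots,\xi_n)$ denotes $\det(\xi_i^{\lambda_j+n-j})/\det(\xi_i^{n-j})$. The conjugate of a partition $\mu$ is $\mu'$.

**Lemma 17.** *For $w\in W=(U,V)$ and $v\in V$, put $\eta_w=\sigma(1/w)/\sigma(a^2/w)$ and $\zeta_v=\sigma(v)/\sigma(a^2v)$. Let*
$$C=\prod_{w\in W}\Big(\frac{\sigma(a^2/w)}{\sigma(a^2)}\Big)^{m}\prod_{v\in V}\Big(\frac{\sigma(a^2v)}{\sigma(a^2)}\Big)^{b}.$$
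*At $X=\mathbf 1$, the factor $P$ in (7) equals*
$$\sigma(a)^{mb+nc}\;C\sum_{\mu,\nu}s_{\mu'}(\eta)\,s_{\nu'}(\zeta)\;s_{(c-\mu_m,\dots,c-\mu_1,\,\nu_1,\dots,\nu_b)}(1^n),\tag{15}$$
*where the partitions $\mu$ and $\nu$ lie in the $m\times k$ and $b\times p$ rectangles.*

*Proof.* Let $S$ and $T$ be independent of $X$, with $|S|=b+c$ and $|T|=m+c$. Every term of $P(X;S;T)$ has the parity of $c$ in each $x_i$. The symmetry argument used for (6) shows that $P$ is a Laurent polynomial. We may therefore set $S=(1^n,W)$ and $T=(1^n,V)$ first, and let $X$ tend to $\mathbf 1$ afterwards.

Put $\xi_x=\sigma(ax)/\sigma(a/x)$. Direct expansion gives
$$\begin{aligned}\sigma(a^2)\,\sigma(x/y)&=\sigma(a/x)\,\sigma(a/y)\,(\xi_x-\xi_y),\\ \sigma(a^2)\,\sigma(ax/w)&=\sigma(a/x)\,\sigma(a^2/w)\,(\xi_x+\eta_w),\\ \sigma(a^2)\,\sigma(av/x)&=\sigma(a/x)\,\sigma(a^2v)\,(1+\zeta_v\xi_x).\end{aligned}$$
Hence
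$$P=\sigma(a^2)^{mb}\,\sigma(a/X)^c\,C\sum_{I,J}\frac{\prod_{x\in I}\big[\xi_x^{b+c}\prod_{w}(1+\eta_w/\xi_x)\big]\;\prod_{y\in J}\prod_v(1+\zeta_v\xi_y)}{\prod_{x\in I,\,y\in J}(\xi_x-\xi_y)}.$$
By the dual Cauchy identity [15, §7.14], the numerator is
$$\prod_{x\in I}\xi_x^{\,b}\;\sum_{\mu,\nu}s_{\mu'}(\eta)\,s_{\nu'}(\zeta)\;s_{(c-\mu_m,\dots,c-\mu_1)}(\xi_I)\,s_\nu(\xi_J).$$
For each pair $\mu,\nu$, the sum over $I$ is the Laplace expansion, along the first $m$ columns, of the determinant defining $s_{(c-\mu_m,\dots,c-\mu_1,\nu_1,\dots,\nu_b)}(\xi)$. At $X=\mathbf 1$ every $\xi_x$ equals $1$. Since $\sigma(a^2)=\sigma(a)$, we obtain (15). ∎

*Proof of Theorem 3.* Set all variables to $1$ in (7). The first factor is $\sigma(a)^{b^2}A(b)$. In (15) we have $C=1$ and $\eta=\zeta=0$, so only $\mu=\nu=\emptyset$ contributes. The rectangular Schur function satisfies $s_{(c^m)}(1^{m+b})=PP(m,b,c)$ [15, §7.21]. Thus
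$$Z_{q,p}(\mathbf 1;\mathbf 1;\mathbf 1)=\sigma(a)^{b^2+mb+nc}\,A(b)\,PP(m,b,c).$$
The exponent is $n(b+c)=n(n+k)$. Comparison with (5) gives (1). ∎

*Proof of Theorem 5.* Repeated use of (8) writes $Z_\varepsilon(\mathbf 1;W)$ as a linear combination of the functions $Z_{1^q0^p}(\mathbf 1;\pi W)$, where $\pi$ permutes $W$. The coefficients do not depend on $m$, and their denominators are products of factors $\sigma(w_i/w_j)$.

Put $w_l=e^{l\theta}$ and take the constant term in $\theta$. This expresses $E_\varepsilon/E_{1^q0^p}$ as a fixed finite linear combination of Taylor coefficients, at $W=\mathbf 1$, of $Z_{1^q0^p}(\mathbf 1;W)/Z_{1^q0^p}(\mathbf 1;\mathbf 1)$. It therefore suffices to show that each Taylor coefficient of either factor of (7), divided by the value of that factor at $\mathbf 1$, is rational in $m$ for large $m$.

For $D$ we use (14) and the binomial formula of Okounkov and Olshanski [11, Theorem 5.1]:
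$$\frac{s_\lambda(1+z_1,\dots,1+z_N)}{s_\lambda(1^N)}=\sum_\mu\frac{s^*_\mu(\lambda)\,s_\mu(z)}{\prod_{(i,j)\in\mu}(N+j-i)}.$$
Here $s^*_\mu(\lambda)$ is a polynomial, independent of $N$, in the sums $\sum_i\big[(\lambda_i-i)^\ell-(-i)^\ell\big]$ with $\ell\ge1$. For the partition in (14) these sums are polynomials in $b$. The Taylor coefficients of the monomial in (14) are also polynomials in $b$. This settles the first factor.

For $P$ we use (15). The Taylor coefficients of $C$ are polynomials in $m$. Since $\eta$ and $\zeta$ vanish at $W=\mathbf 1$, a given Taylor coefficient involves only boundedly many pairs $\mu,\nu$. By Weyl's dimension formula, $s_\lambda(1^n)$ is the Vandermonde product of the numbers $\lambda_i+n-i$, divided by $F(n)$. For $\mu=\nu=\emptyset$ these numbers fill the intervals $[0,b-1]$ and $[b+c,b+c+m-1]$.

For fixed $\mu,\nu$ and large $m$, a fixed number of elements at the top of the first interval and at the bottom of the second are moved, by fixed amounts. The differences between moved elements are affine in $m$. The product of the distances from a moved element to the unmoved part of an interval is a quotient of factorials with arguments affine in $m$, and the move shifts these arguments by constants. So the Vandermonde product changes by a rational function of $m$. This proves the first assertion.

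Now fix $k$ and the parity of $n$, which fixes $L=2n+k$ modulo $4$. The number of QTASMs with a given central block and the number of all QTASMs are both linear combinations of the $E_\varepsilon(n)$, with coefficients independent of $n$. By Theorem 3 and (3), the numbers $E_{1^q0^p}(n)$ for the different admissible $q$ are rational multiples of one another, as functions of $n$. The second assertion therefore follows from the first. ∎

## References

[1] J.-C. Aval, P. Duchon, Enumeration of alternating sign matrices of even size (quasi)-invariant under a quarter-turn rotation, *DMTCS Proc.* AK (2009), 115–126, arXiv:0906.3445. Lemma numbers refer to this version. Full version: *Electron. J. Combin.* 17 (2010), R51.

[2] R. E. Behrend, I. Fischer, M. Konvalinka, Diagonally and antidiagonally symmetric alternating sign matrices of odd order, *Adv. Math.* 315 (2017), arXiv:1512.06030.

[3] L. Cantini, A. Sportiello, A one-parameter refinement of the Razumov–Stroganov correspondence, *J. Combin. Theory Ser. A* 127 (2014), arXiv:1202.5253.

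[4] P. Duchon, On the link pattern distribution of quarter-turn symmetric FPL configurations, *DMTCS Proc.* AJ (2008), 331–342.

[5] I. Fischer, M. P. Saikia, Refined enumeration of symmetry classes of alternating sign matrices, *J. Combin. Theory Ser. A* 178 (2021), arXiv:1906.07723.

[6] G. Kuperberg, Another proof of the alternating-sign matrix conjecture, *Internat. Math. Res. Notices* (1996), 139–150.

[7] G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, *Ann. of Math.* 156 (2002), 835–866.

[8] J.-M. Maillet, J. Sanchez de Santos, Drinfel'd twists and algebraic Bethe ansatz, arXiv:q-alg/9612012.

[9] W. H. Mills, D. P. Robbins, H. Rumsey, Alternating sign matrices and descending plane partitions, *J. Combin. Theory Ser. A* 34 (1983), 340–359.

[10] S. Okada, Enumeration of symmetry classes of alternating sign matrices and characters of classical groups, *J. Algebraic Combin.* 23 (2006), 43–69.

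[11] A. Okounkov, G. Olshanski, Shifted Schur functions, *St. Petersburg Math. J.* 9 (1998), 239–300.

[12] A. V. Razumov, Yu. G. Stroganov, Enumerations of half-turn-symmetric alternating-sign matrices of odd order, *Theoret. and Math. Phys.* 148 (2006), 1174–1198.

[13] A. V. Razumov, Yu. G. Stroganov, Enumeration of quarter-turn-symmetric alternating-sign matrices of odd order, *Theoret. and Math. Phys.* 149 (2006), 1639–1650.

[14] D. P. Robbins, Symmetry classes of alternating sign matrices, arXiv:math/0008045.

[15] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press, 1999.

[16] Yu. G. Stroganov, A new way to deal with Izergin–Korepin determinant at root of unity, arXiv:math-ph/0204042.

[17] Yu. G. Stroganov, 1/N phenomenon for some symmetry classes of the odd alternating sign matrices, arXiv:0807.2520.

[18] D. Zeilberger, Proof of the alternating sign matrix conjecture, *Electron. J. Combin.* 3(2) (1996), R13.

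[19] P. Zinn-Justin, Proof of the Razumov–Stroganov conjecture for some infinite families of link patterns, *Electron. J. Combin.* 13 (2006), R110.
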